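\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\F}{{\mathbb F}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Sz}{Sz}
\DeclareMathOperator{\diag}{diag}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Engel-like identities: a proof by hand]
{Engel-like Identities for Finite Solvable Groups:\\ a Proof by Hand}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Statement of the problem and main result}

By a theorem of Zorn \cite{Zo}, nilpotency of a finite group is detected by
one recursively defined sequence of words in two variables, the Engel words.
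Bandman, Greuel, Grunewald, Kunyavski\u\i, Pfister and Plotkin \cite{B6}
found a sequence which does the same for solvability. Write
$[a,b]=aba^{-1}b^{-1}$ and put
\begin{equation}\label{eq:seq}
u_1=x^{-2}y^{-1}x,\qquad u_{n+1}=[\,xu_nx^{-1},\,yu_ny^{-1}\,].
\end{equation}

\begin{theorem}[\cite{B6}]\label{th:main}
A finite group $G$ is solvable if and only if there is $n$ such that
$u_n(x,y)=1$ for all $x,y\in G$.
\end{theorem}

This is the main theorem of \cite{B6} in its explicit form. We give a short
proof of it, every step of which can be checked by hand.

The original proof solves the equation $u_1=u_2\ne1$ in each minimal simple
group. For $\PSL(2,q)$ it uses Gr\"obner bases, a curve of arithmetic genus
$12$, and a computer search for $q\le593$. For the Suzuki groups it uses a
surface in $8$-space found by computer, Deligne's conjecture on the Lefschetz
trace formula, bounds for $\ell$-adic Betti numbers, and a search in fields of
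order up to $2^{47}$.

Later Bray, J.~S.~Wilson and R.~A.~Wilson \cite{BWW} characterized finite
solvable groups by a different recursion, and Ribnere \cite{Ri} found further
sequences. Bandman, Grunewald and Kunyavski\u\i\ \cite{BGK} revisited the
$\PSL(2)$ case of \eqref{eq:seq} by means of the trace map. For the Suzuki
case of \eqref{eq:seq} we know of no proof other than the original one; see
the survey \cite{BGaK}.

Our main observation (Lemma \ref{lem:key}) is that, in any group, a solution
of $u_1=u_2\ne1$ can be written down from elements $s$ and $p\ne1$ with
\[
s^2=p^5=(sp^2sp^{-1})^4=1.
\]
In a Suzuki group these relations come down to two scalar equations, which we
solve by linear algebra over $\F_2$ and one counting argument. The $\PSL(2)$
case comes down to the single equation
$\lambda+\lambda^{-1}=\alpha^3-4\alpha$.

From \cite{B6} we take the reduction to $u_1=u_2$ in minimal simple groups,
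one pair of matrices over $\F_3$, and the use of the matrices $TU(a,b)$ in the
Suzuki groups. The idea of working with traces in $\SL(2,q)$ comes from
\cite{BGK}. No result of these two papers is assumed.

Section \ref{sec:gen} contains the reductions. The details for $\PSL(2,q)$
and $\Sz(q)$ occupy Sections \ref{sec:PSL} and \ref{sec:Sz}.

\subsection{Results used}

Besides the standard description of the Suzuki groups, recalled in
Subsection \ref{sub:tr}, we need three classical facts. We write $\tr$ for the
trace of a matrix and $\Tr$ for the trace from $\F_q$ to its prime field.

\begin{itemize}
\item[(T)] (Thompson \cite{Th}.) A finite non-abelian simple group all of
whose proper subgroups are solvable is isomorphic to $\PSL(2,q)$ for some
$q\ge4$, to $\PSL(3,3)$, or to $\Sz(2^n)$ for some odd $n\ge3$.
\item[(M)] (Macbeath \cite[Th.~1]{Ma}.) Every triple in $\F_q^3$ equals
$(\tr A,\tr B,\tr AB)$ for some $A,B\in\SL(2,q)$.
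\item[(W)] (Weil's bound for Kloosterman sums \cite[Th.~5.45]{LN}.) If $\chi$
is a non-trivial additive character of $\F_q$, then
$\bigl|\sum_{t\ne0}\chi(t+t^{-1})\bigr|\le2\sqrt q$.
\end{itemize}
Thompson's theorem plays the same role here as in \cite{B6} and \cite{BWW}.

\section{General strategy}\label{sec:gen}

Theorem \ref{th:main} will be deduced from the next statement.

\begin{theorem}\label{th:simple}
In each of the following groups there are elements $x,y$ with
$u_1(x,y)=u_2(x,y)\ne1$:
\begin{enumerate}
\item $\PSL(2,q)$, $q\ge4$;
\item $\PSL(3,3)$;
\item $\Sz(2^n)$, $n\ge3$ odd.
\end{enumerate}
\end{theorem}

\begin{prop}
Theorem $\ref{th:main}$ follows from Theorem $\ref{th:simple}$.
\end{prop}

\begin{proof}
The values of $u_{n+1}$ lie in the $n$th derived subgroup, so a solvable group
satisfies some identity $u_n\equiv1$. Suppose that a non-solvable finite group
satisfies $u_n\equiv1$, and let $G$ be such a group of least order. Its proper
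subgroups and proper quotients satisfy the same identity, hence are solvable.
So $G$ is simple, and by (T) it occurs in Theorem \ref{th:simple}. But if
$u_1(x,y)=u_2(x,y)\ne1$, then \eqref{eq:seq} gives $u_m(x,y)=u_1(x,y)\ne1$ for
all $m$, a contradiction.
\end{proof}

\subsection{A change of variables}

Put $y=xg$. Then $u_1=x^{-2}g^{-1}$ and
\[
u_2=x\,[u_1,gu_1g^{-1}]\,x^{-1}=x^{-3}g^{-1}\cdot x^2g^2x^2\cdot g^{-1}x^{-1}.
\]
Hence $u_1=u_2$ is equivalent to
\begin{equation}\label{eq:rel}
x^2g^2x^2=g\,(xg^{-1}x)\,g .
\end{equation}
Call a solution $(x,g)$ of \eqref{eq:rel} \emph{non-trivial} if $u_1\ne1$,
that is, if $x^2\ne g^{-1}$. We must find a non-trivial solution in each group
of Theorem \ref{th:simple}.

\subsection{Linear groups}

Both sides of \eqref{eq:rel} are palindromes. In $\SL(2,q)$ this makes them
linear combinations of $1$, $x$ and $g$, so there are just three coefficients
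to compare. This is done in Section \ref{sec:PSL}.

In $\PSL(3,3)=\SL(3,3)$ we use the pair from \cite{B6}, rewritten in the new
variables and scaled to have determinant $1$:
\[
x=\begin{pmatrix}0&0&2\\0&2&0\\2&0&2\end{pmatrix},\qquad
g=\begin{pmatrix}0&1&2\\0&1&1\\2&0&2\end{pmatrix}.
\]
The matrices $x^2$, $g^2$, $g^{-1}$ and $xg^{-1}x$ are, in this order,
\[
\begin{pmatrix}1&0&1\\0&1&0\\1&0&2\end{pmatrix},\quad
\begin{pmatrix}1&1&2\\2&1&0\\1&2&2\end{pmatrix},\quad
\begin{pmatrix}2&1&2\\2&2&0\\1&2&0\end{pmatrix},\quad
\begin{pmatrix}0&2&1\\0&2&2\\2&0&2\end{pmatrix}.
\]
Thus $x^2\ne g^{-1}$, and both sides of \eqref{eq:rel} equal
$\left(\begin{smallmatrix}0&0&1\\2&1&2\\0&2&0\end{smallmatrix}\right)$.

\subsection{Suzuki case}

Here the following lemma does most of the work.

\begin{lemma}\label{lem:key}
Let $s$ and $p\ne1$ be elements of a group such that
$s^2=p^5=(sp^2sp^{-1})^4=1$. Then $x=sp^{-1}$, $g=sp^2sp^{-1}$ is a
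non-trivial solution of \eqref{eq:rel}.
\end{lemma}

\begin{proof}
We have $g=xp^3x$ and $xpx=p^{-1}$. Therefore
\[
xg^{-1}x=p^{-3}=p^2,\qquad gpg=xp^3(xpx)p^3x=xp^5x=x^2 .
\]
Since $g^4=1$, it follows that
\[
x^2g^2x^2=gp\,g^4\,pg=gp^2g=g\,(xg^{-1}x)\,g .
\]
If $x^2=g^{-1}$, then $p=g^{-3}$, so $p^4=1=p^5$ and $p=1$, which is excluded.
\end{proof}

In Section \ref{sec:Sz} we find such $s$ and $p$ in $\Sz(q)$.

\begin{remark}
The lemma was suggested by the Suzuki matrices of \cite{B6}, for which
$g=x^{-1}y$ is unipotent, so that $g^4=1$. Given any solution of
\eqref{eq:rel} with $g^4=1$, put $p=g^{-1}x^2g^{-1}$ and $s=xp$. Reading the
above proof backwards gives $g=xp^{-2}x$ and $s^2=p^5$, and this last element
is central in $\langle s,p\rangle=\langle x,g\rangle$. So, modulo the centre
of the group it generates, every such solution has the form given in the
lemma.
\end{remark}

\section{$\PSL(2)$ case: details}\label{sec:PSL}

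The aim of this section is

\begin{prop}\label{prop:PSL}
For $q\ge4$, equation \eqref{eq:rel} has a non-trivial solution in
$\PSL(2,q)$.
\end{prop}

It follows at once from the next two lemmas.

\begin{lemma}
Suppose that $\alpha,\lambda\in\F_q^*$ satisfy
\begin{equation}\label{eq:curve}
\lambda+\lambda^{-1}=\alpha^3-4\alpha .
\end{equation}
Then \eqref{eq:rel} has a non-trivial solution in $\PSL(2,q)$.
\end{lemma}

\begin{proof}
Put $\beta=1+\lambda/\alpha$ and $\gamma=\beta-1+\alpha^{-2}$. Multiplied by
$\lambda/\alpha^2$, equation \eqref{eq:curve} becomes
\begin{equation}\label{eq:abc}
(\alpha^2-1)\gamma=\beta^2+\beta-1 .
\end{equation}
By (M) there are $x,g\in\SL(2,q)$ with $\tr x=\alpha$, $\tr g=\beta$ and
$\tr xg=\alpha-\alpha^{-1}$. From $x^2=\alpha x-1$, $g^2=\beta g-1$ and
\eqref{eq:abc} we get
\[
\tr xg^{-1}=\alpha\beta-\tr xg=\alpha\gamma,\qquad
\tr x^2g^2=(\alpha^2-1)(\beta-1)+1-\beta^2=\gamma .
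\]
The Cayley--Hamilton theorem for $AB$ gives $ABA=\tr(AB)A-B^{-1}$ for all
$A,B\in\SL(2,q)$. Hence
\begin{align*}
x^2g^2x^2&=\gamma x^2-g^{-2}
 =\alpha\gamma\,x+\beta g+1-\beta^2-\gamma,\\
g(xg^{-1}x)g&=\alpha\gamma\,gxg-g^3
 =\alpha\gamma\,x+\bigl((\alpha^2-1)\gamma-\beta^2+1\bigr)g
  +\beta-\alpha^2\gamma .
\end{align*}
The right-hand sides agree by \eqref{eq:abc}, so \eqref{eq:rel} holds. Since
$\tr xg\ne\tr x^{-1}$, we have $u_1\ne1$. As $u_1=u_2$ is a commutator of two
conjugates of $u_1$, it cannot be central. So its image in $\PSL(2,q)$ is
not $1$.
\end{proof}

\begin{lemma}
For $q\ge4$, equation \eqref{eq:curve} has a solution
$\alpha,\lambda\in\F_q^*$.
\end{lemma}

\begin{proof}
\emph{Characteristic $2$.} If $\F_4\subseteq\F_q$, take $\alpha=1$ and
$\lambda\in\F_4\smallsetminus\F_2$. Otherwise cubing is a bijection of
$\F_q^*$, and any $\lambda\notin\F_2$ will do.

\emph{Characteristic $3$.} For $q=9$ take $\alpha=2$ and $\lambda^2=-1$. Let
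$q\ge27$. The map $\alpha\mapsto\alpha^3-\alpha$ takes each value of trace $0$
three times, so we only need $\lambda$ with $\Tr(\lambda+\lambda^{-1})=0$. If
there were none, then for $\chi(t)=e^{2\pi i\Tr(t)/3}$ each term of the sum in
(W) would have real part $-1/2$. This is impossible, since $(q-1)/2>2\sqrt q$.

\emph{Characteristic at least $5$.} Let $f(\alpha)=\alpha^3-4\alpha$. If
$f(\alpha)=f(\alpha')$, then either $\alpha=\alpha'$ or $(\alpha,\alpha')$
lies on the smooth conic $\alpha^2+\alpha\alpha'+\alpha'^2=4$. So there are at
most $2q+1$ such pairs. By the Cauchy--Schwarz inequality, $f$ takes at least
$q^2/(2q+1)>(q-1)/2$ values. The function $\lambda+\lambda^{-1}$ takes
$(q+1)/2$ values, so the two functions have a common value. If this value is
$0$, take $\alpha=2$; otherwise $\alpha\ne0$ automatically.
\end{proof}

\section{Suzuki case: details}\label{sec:Sz}

Let $q=2^{2m+1}\ge8$. By Lemma \ref{lem:key}, it remains to prove

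\begin{prop}\label{prop:Sz}
There are $s,p\in\Sz(q)$ with $p\ne1$ and $s^2=p^5=(sp^2sp^{-1})^4=1$.
\end{prop}

Let $\theta$ be the automorphism $t\mapsto t^{2^{m+1}}$ of $\F_q$. We write it
as an exponent, so that $\theta^2=2$. The following facts are used without
comment.
\begin{itemize}
\item The map $t\mapsto t^{1+\theta}$ permutes $\F_q^*$, because
$(\theta+1)(\theta-1)=1$.
\item We have $\Tr1=1$ and $\Tr t^\theta=\Tr t^2=\Tr t$.
\item The fixed field of $\theta$ is $\F_2$. Hence the equation
$\eta+\eta^\theta=c$ has two solutions if $\Tr c=0$, and none if $\Tr c=1$.
\end{itemize}

\subsection{Trace equations}\label{sub:tr}

For $a,d\in\F_q$ put $\nu=a^{2+\theta}+ad+d^\theta$ and
\[
U(a,d)=\begin{pmatrix}1&0&0&0\\a&1&0&0\\a^{1+\theta}+d&a^\theta&1&0\\
\nu&d&a&1\end{pmatrix},\qquad
T=\begin{pmatrix}0&0&0&1\\0&0&1&0\\0&1&0&0\\1&0&0&0\end{pmatrix}.
\]
The matrices $U(a,d)$ form a group $\mathcal U$, in which the $U(0,b)$ are
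central and have square $1$. The matrices
$\diag(c^{1+\theta},c,c^{-1},c^{-1-\theta})$, $c\in\F_q^*$, form a group
$\mathcal H$ of odd order, which normalizes $\mathcal U$ and is inverted by
$T$. The Suzuki group is
\[
\Sz(q)=\mathcal{UH}\,\cup\,\mathcal{UH}\,T\,\mathcal U,
\]
and it is simple; see \cite{Su} or \cite[XI.3]{HB}.

The next lemma is well known (compare \cite{BB}); we include its proof.

\begin{lemma}\label{lem:order}
Let $h\in\Sz(q)$. If $\tr h=0$, then $h^4=1$. If $\tr h=1$, then $h^5=1$ and
$h\ne1$.
\end{lemma}

\begin{proof}
The identity matrix has trace $0$, so assume $h\ne1$. By simplicity, some
conjugate of $h$ lies outside the subgroup $\mathcal{UH}$. Hence $h$ is
conjugate to $D^2Tu$ with $D\in\mathcal H$, $u\in\mathcal U$, and therefore to
$DTuD=T\,D^{-1}uD$. So we may take $h=TU(a,d)$.

This matrix has trace $\tau=\nu+a^\theta$ and determinant $1$. Its principal
minors of order $2$ add up to
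\[
\nu a^\theta+d(a^{1+\theta}+d)+a^2+1+1=\tau^\theta,
\]
and those of order $3$ add up to $\nu+a^\theta=\tau$. By Cayley--Hamilton,
$h^4+\tau h^3+\tau^\theta h^2+\tau h+1=0$. Now put $\tau=0$ or $\tau=1$.
\end{proof}

\begin{lemma}\label{lem:system}
Proposition $\ref{prop:Sz}$ holds for $q$ if there are $a,b,d\in\F_q$ with
\begin{align}
a^{2+\theta}+ad+d^\theta+a^\theta&=1,\label{eq:1}\\
(ab)^{1+\theta}+1+b^2+(1+a^\theta)\,b^{2\theta}&=0.\label{eq:2}
\end{align}
\end{lemma}

\begin{proof}
Put $A=U(a,d)$, $p=TA$ and $s=U(0,b)$. Then $s^2=1$, and \eqref{eq:1} says
that $\tr p=1$. Since $s$ commutes with $A$, we have $sp^2sp^{-1}=sTATsT$.
This has the same trace as $AR$, where
\[
R=TsTsT=\begin{pmatrix}
b^\theta&b&b^{1+\theta}&1+b^2+b^{2\theta}\\
b&0&1+b^2&b^{1+\theta}\\
0&1&0&b\\
1&0&b&b^\theta\end{pmatrix}.
\]
In $\tr AR=\sum A_{ij}R_{ji}$ the terms $b^\theta$, $ab$ and $db^{1+\theta}$
each occur twice and cancel, leaving
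\[
\tr AR=(ab)^{1+\theta}+(\nu+a^\theta)(1+b^2)+\nu b^{2\theta}.
\]
As $\nu=1+a^\theta$, this is $0$ by \eqref{eq:2}. Apply Lemma \ref{lem:order}
to $p$ and to $sp^2sp^{-1}$.
\end{proof}

\subsection{Solving the equations}

After a substitution, \eqref{eq:2} becomes an $\F_2$-linear equation in one
unknown $z$, and the solvability of \eqref{eq:1} becomes a quadratic condition
on $z$. We arrange that the linear equation has a plane of solutions on which
the quadratic function cannot vanish identically. The plane will be parallel
to the span of the elements $k,l$ below.

\begin{lemma}\label{lem:solve}
Equations \eqref{eq:1} and \eqref{eq:2} have a common solution if there are
$k,l\in\F_q$ with
\begin{equation}\label{eq:kl}
kl^\theta+k^\theta l=1,\qquad \Tr k^{1+\theta}=\Tr l^{1+\theta}=1 .
\end{equation}
\end{lemma}

\begin{proof}
\emph{First step: a linear equation.} The elements $k,l$ are non-zero and
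distinct. Applying $\theta$ to the first equation of \eqref{eq:kl} gives
$k^\theta l^2+k^2l^\theta=1$. Adding the two equations, we see that
\[
\kappa:=\frac{k^2+k}{k^\theta}=\frac{l^2+l}{l^\theta},
\]
and $\kappa\ne0$, for otherwise $k=l=1$. So the additive map
$L(z)=z^2+z+\kappa z^\theta$ vanishes at $k$ and $l$. We claim that the
equation
\begin{equation}\label{eq:L}
L(z)=\delta,\qquad\text{where }\delta=\kappa^{2+\theta}+\kappa^{1/2},
\end{equation}
has a solution.

From $\kappa=k^{1-\theta}(k+1)$ we get
$\kappa^{1+\theta}=k^{-1}(k+1)^{1+\theta}$, whence
\[
\kappa^{2+\theta}k^\theta=(k+1)^{2+\theta}
 =(k^{1+\theta}+k^\theta+k+1)^\theta,\qquad
(\kappa^{1/2}k^\theta)^2=(k^{1+\theta})^\theta+k^{1+\theta}.
\]
Both expressions have trace $0$, the first because $\Tr k^{1+\theta}=1$. Thus
$\Tr(\delta k^\theta)=0$, and by symmetry $\Tr(\delta l^\theta)=0$. Choose
$\xi,\zeta\in\F_q$ with $\xi+\xi^\theta=\delta k^\theta$ and
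$\zeta+\zeta^\theta=\delta l^\theta$, and put $z_0=\xi l+\zeta k$. Applying
$\theta$ twice gives
\[
z_0^\theta=\xi l^\theta+\zeta k^\theta,\qquad
z_0^2=\xi l^2+\zeta k^2+\delta\,(k^\theta l^2+k^2l^\theta)
     =\xi l^2+\zeta k^2+\delta .
\]
Hence $L(z_0)=\xi L(l)+\zeta L(k)+\delta=\delta$, as claimed.

\emph{Second step: a quadratic condition.} The four elements $z_0$, $z_0+k$,
$z_0+l$, $z_0+k+l$ all satisfy \eqref{eq:L}. The sum of $z+z^{1+\theta}$ over
them is $kl^\theta+k^\theta l=1$, which has trace $1$. So one of them, say
$z$, satisfies
\begin{equation}\label{eq:Q}
\Tr(z+z^{1+\theta})=1 .
\end{equation}
In particular, $z\ne0$.

\emph{Third step: the substitution.} Define $a,\beta\in\F_q^*$ by
$a^{-\theta}=z$ and $\beta^{-2}=\kappa^{1+\theta}$. Then $a^{-2}=z^\theta$,
$\beta^{2-2\theta}=\kappa$ and $\beta^{-2\theta}=\kappa^{2+\theta}$. For
$b=\beta/a$, the left-hand side of \eqref{eq:2} divided by $\beta^{2\theta}$
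is
\[
\beta^{1-\theta}+\beta^{-2\theta}+\beta^{2-2\theta}z^\theta+z^2+z
=\delta+L(z)=0 .
\]
For $d=a^{1+\theta}\eta$, equation \eqref{eq:1} divided by $a^{2+\theta}$
reads
\[
\eta+\eta^\theta=1+z^\theta+z^{1+\theta}.
\]
The right-hand side has trace $0$ by \eqref{eq:Q}, so a suitable $\eta$
exists.
\end{proof}

\subsection{Large fields}

\begin{lemma}\label{lem:count}
If $q\ge128$, there are $k,l\in\F_q$ satisfying \eqref{eq:kl}.
\end{lemma}

\begin{proof}
Let $P$ be the set of pairs $(k,l)$ with $kl^\theta+k^\theta l=1$, and let
$P_1\subseteq P$ consist of those with $\Tr k^{1+\theta}=1$. Put
$\chi(t)=(-1)^{\Tr t}$ and $K=\sum_{t\ne0}\chi(t+t^{-1})$. Given $k\ne0$,
write $t=k^{1+\theta}$ and $l=\eta k$. The equation of $P$ becomes
$\eta+\eta^\theta=t^{-1}$, which has $1+\chi(t^{-1})$ solutions. Hence
\begin{align*}
|P|&=\sum_{t\ne0}\bigl(1+\chi(t^{-1})\bigr)=q-2,\\
|P_1|&=\sum_{t\ne0}\frac{1-\chi(t)}2\bigl(1+\chi(t^{-1})\bigr)
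      =\frac{q-1-K}2 .
\end{align*}
By (W) we have $K\le2\sqrt q<(q+1)/3$, so $|P_1|>|P|/3$.

The map $\sigma(k,l)=(l,k+l)$ permutes $P$, and $\sigma^3=1$. The sets $P_1$,
$\sigma P_1$, $\sigma^2P_1$ are too large to be pairwise disjoint, so $P_1$
meets $\sigma^{-1}P_1$. Any pair in this intersection satisfies \eqref{eq:kl}.
\end{proof}

\subsection{Small fields}

For the two remaining fields we exhibit solutions of \eqref{eq:1} and
\eqref{eq:2}.

For $q=8$ we have $\theta=4$. Let $t^3=t+1$ and $(a,b,d)=(t,1,t)$. The
equations read $t^6+t^2=1$ and $t^5+t^4+1=0$. They hold because $t^4=t^2+t$,
$t^5=t^2+t+1$ and $t^6=t^2+1$.

For $q=32$ we have $\theta=8$. Let $t^5=t^2+1$ and
$(a,b,d)=(t^{-2},t^3,t^{-1})$. The equations read
\[
t^{11}+t^{28}+t^{23}+t^{15}=1,\qquad t^9+1+t^6+t^{17}+t=0 .
\]
They hold because
\begin{gather*}
t^6=t^3+t,\qquad t^9=t^4+t^3+t,\qquad t^{11}=t^2+t+1,\\
t^{15}=t^4+t^3+t^2+t+1,\qquad t^{17}=t^4+t+1,\\
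t^{23}=t^3+t^2+t+1,\qquad t^{28}=t^4+t^2+t .
\end{gather*}

Together with Lemmas \ref{lem:system}, \ref{lem:solve} and \ref{lem:count},
this proves Proposition \ref{prop:Sz} for every $q$. The proof of Theorem
\ref{th:simple}, and with it that of Theorem \ref{th:main}, is complete. \qed

\end{document}
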